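\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Discrete covering without randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study oracles that compute a convergent series majorizing the
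universal c.e.\ convergent series, or equivalently, a $K$-compression
function. We show, by two different constructions, that such an oracle
need not compute a Martin-L\"of random sequence. It follows that the
discrete covering property is strictly weaker than the continuous one.
This answers two questions of Greenberg, Miller and Nies. The first
construction majorizes an arbitrary convergent series. The second gives
a $K$-compression function of minimal Turing degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering}

Convergent series and null sets are closely related.
Bartoszy\'nski~\cite{Bar} showed that the least number of null sets
whose union is not null is also the least number of convergent series of
positive terms that no single convergent series eventually dominates.

The relationship persists in computability theory. Dobrinen and
Simpson~\cite{DS} call a degree \emph{uniformly a.e.\ dominating} if it
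computes a function that, for almost every $Z$, dominates all
$Z$-computable functions. Cholak, Greenberg and Miller~\cite{CGM} showed
that such a degree can be incomplete. Kjos-Hanssen, Miller and
Solomon~\cite{KMS} then proved that $D$ has such a degree iff
$K^D\le K^{\emptyset'}+O(1)$, where $K$ is prefix-free complexity. They
also proved that $K^D\le K^A+O(1)$ iff every $D$-random sequence is
$A$-random. So series and null sets are interchangeable when the oracle
only has to \emph{enumerate} a cover. Greenberg, Miller and
Nies~\cite{GMN} considered oracles that \emph{compute} one.

\begin{definition}[\cite{GMN}]
The \emph{weight} of a set $G\subseteq\w$ is
$\wt(G)=\sum_{\seq{n,x}\in G}2^{-n}$. An oracle $D$ has the
\emph{discrete covering property} if every c.e.\ set of finite weight
has a $D$-computable superset of finite weight. It has the
\emph{continuous covering property} if every $\Sigma^0_1$ class of
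measure less than $1$ is contained in an open set $V$ of measure less
than $1$ such that $\{\s:[\s]\subseteq V\}$ is $D$-computable.
\end{definition}

A \emph{$K$-compression function} is an injection $f$ on strings, with
prefix-free range, such that $|f(x)|\le K(x)$ for all $x$. An
\emph{order} is a computable, nondecreasing, unbounded function. The
following facts are proved in~\cite{GMN}. An oracle has the discrete
covering property iff it computes a $K$-compression function. Such an
oracle computes an $h$-bounded diagonally noncomputable (DNC) function
for every order $h\ge2$. An oracle with the continuous covering property
has the discrete one and computes a Martin-L\"of random sequence, but
need not have PA degree.

Two questions about the discrete covering property were left open
\cite[Figure~1]{GMN}. Does it imply the continuous covering property?
Does it at least suffice to compute a Martin-L\"of random? The closest
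earlier result is due to Greenberg and Miller~\cite{GM} (see also Khan
and Miller~\cite{KM}): for each order $h\ge 2$, some $h$-bounded DNC
function computes no Martin-L\"of random. We answer both questions.

\begin{thm}\label{thm:main}
There is an oracle with the discrete covering property that computes no
Martin-L\"of random sequence. Hence the discrete covering property does
not imply the continuous covering property.
\end{thm}

We give two proofs, which strengthen the theorem in different ways. The
first, in Section~\ref{sec:forcing}, needs no effectiveness assumption
on the set to be covered.

\begin{thm}\label{thm:any}
Every set of finite weight has a superset of finite weight that computes
no Martin-L\"of random sequence.
\end{thm}

Both proofs rest on the key idea of the forcing construction in
\cite[Section~4]{CGM}. A condition there promises that a certain measure
will stay small. The ordering is not computable, but a c.e.\ set of
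extensions fits between a loose promise and a much tighter one, and this
suffices for diagonalization. Our promises concern weight, as in the
separation from the PA degrees in~\cite{GMN}. Once the uncovered part of
the target is much lighter than the promise allows, we forget the target
and search for finitely many extensions that between them handle
\emph{every} light set. The work lies in showing that these searches
succeed.

\subsection{Covering and minimal degrees}

The two halves of a Martin-L\"of random sequence are Turing
incomparable, so no minimal degree computes such a sequence. Kumabe and
Lewis~\cite{KL} showed that a minimal degree can compute a DNC function;
see also~\cite{KM}. A minimal degree containing a sequence of effective
Hausdorff dimension $1$ was obtained recently in
\cite[Theorem~2.17]{Cod}. Our second construction, in
Section~\ref{sec:trees}, goes further.

\begin{thm}\label{thm:minimal}
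There is a hyperimmune-free minimal degree with the discrete covering
property. In particular, some $K$-compression function has minimal
degree.
\end{thm}

In Section~\ref{sec:near} we deduce the following.

\begin{corollary}\label{cor:near}
There is a minimal degree that computes no Kurtz random sequence but
contains, for every order $h$, a sequence $X$ such that
$K(X\uh n)\ge n-h(n)$ for almost all $n$.
\end{corollary}

Theorems~\ref{thm:any} and~\ref{thm:minimal} cannot be combined, as we
explain in Section~\ref{sec:domination}.

\subsection{Notation and conventions}

For standard facts about randomness, see~\cite{DH}. Lebesgue measure is
$\mu$. We fix a universal Martin-L\"of test $\seq{U_d}$ such that each
$U_d$ includes some level of every Martin-L\"of test. A
\emph{functional} is a computable monotone map
$\Gamma\colon2^{<\w}\to2^{<\w}$ with $|\Gamma(\rho)|\le|\rho|$, and
$\Gamma(F)=\bigcup_n\Gamma(F\uh n)$.

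For $H\subseteq\w$, let $H^{<n}=H\cap[0,n)$ and
$H^{\ge n}=H\cap[n,\infty)$. The weight of a string $\rho$ is the weight
of $\{n:\rho(n)=1\}$. We write
\[
\tau\preceq_H\rho
\]
if $\rho$ extends $\tau$ and $\rho(n)=1$ for all
$n\in H\cap[|\tau|,|\rho|)$. Note that $\{H:\wt(H)\le\delta\}$ is a
compact subset of $2^\w$.

As usual, strings are coded by numbers. It is enough to cover a single
set. Let $G^A=\{\seq{n,x}:K^A(x)\le n\}$. This set is c.e.\ in $A$ and
has weight at most $2$.

\begin{lemma}\label{lem:universal}
If $F\supseteq G^A$ has finite weight, then $F$ computes a function
$\kappa\le K^A$ with $\sum_x2^{-\kappa(x)}\le1$. Moreover, $F$ is
noncomputable and has the discrete covering property.
\end{lemma}

\begin{proof}
Let $\kappa(x)$ be the least $n$ with $\seq{n,x}\in F$. Then
$\kappa\le K^A$ and $\sum_x2^{-\kappa(x)}\le\wt(F)$. Since
$\sum_x2^{-K^A(x)}<1$, replacing finitely many values of $\kappa$ by
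those of $K^A$ brings the sum below $1$. The function $\kappa$ is not
computable, because $K$ has no unbounded computable lower bound.

If $G$ is c.e.\ and has finite weight, then by the Kraft--Chaitin
theorem there is a $c$ such that $K^A(\seq{n,x})\le n+c$ for all
$\seq{n,x}\in G$. So $G$ is contained in
$\{\seq{n,x}:\kappa(\seq{n,x})\le n+c\}$, which has weight at most
$2^c$.
\end{proof}

\section{A proof of Theorem~\ref{thm:main} via forcing with promises}
\label{sec:forcing}

In this section we prove Theorem~\ref{thm:any}. By
Lemma~\ref{lem:universal}, it implies Theorem~\ref{thm:main}.

\subsection{The conditions}

A \emph{condition} is a triple $\seq{\s,H,q}$, where $\s$ is a string
(the \emph{stem}), $H\subseteq[|\s|,\infty)$ is an arbitrary set, and
$q$ is a rational with $\wt(\s)+\wt(H)<q$. It states that the generic
set extends $\s$ and includes $H$, and it promises that the generic set
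has weight at most $q$. A condition $\seq{\tau,J,r}$ \emph{extends}
$\seq{\s,H,q}$ if $\s\preceq_H\tau$, $H^{\ge|\tau|}\subseteq J$ and
$r\le q$. This relation is transitive.

We can lengthen the stem by copying $H$ into it, which leaves
$\wt(\s)+\wt(H)$ unchanged. So the stems of a sufficiently generic
descending sequence of conditions determine a set $F$. For each
$\seq{\s,H,q}$ in the sequence, $H\subseteq F$ and $\wt(F)\le q$.

Call $\seq{\s,H,q}$ \emph{$\delta$-tight}, for a rational $\delta>0$, if
\[
\wt(H)\le\delta\quad\text{and}\quad\wt(\s)+6\delta<q.
\]
Every condition has an extension that is $\delta$-tight for some
$\delta$: choose $\delta$ with $\wt(\s)+\wt(H)+6\delta<q$, and then copy
enough of $H$ into the stem.

\subsection{Avoiding randomness}

For the next two lemmas, fix a functional $\Gamma$ and a $\delta$-tight
condition $\pp=\seq{\s,H,q}$. Assume that $\pp$ \emph{forces totality}:
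for every $n$, the conditions whose stems $\rho$ satisfy
$|\Gamma(\rho)|\ge n$ are dense below $\pp$. If $\s\preceq_H\rho$, let
\[
c(\rho)=\wt\{n\in[|\s|,|\rho|):\rho(n)=1\text{ and }n\notin H\}.
\]
This is the weight that $\rho$ spends beyond what $\pp$ requires.

We first show that two bits of the output can be made equal, whatever
light set $J$ we are asked to cover, at three times the cost of covering
$J$. The positions of the bits do not depend on $J$.

\begin{lemma}\label{lem:triangle}
Let $E$ be a finite set of strings $\tau$ with $\s\preceq_H\tau$, let
$0<\eta\le\delta$, and let $N\in\w$. There are $j>i>N$ with the
following property. If $\tau\in E$, $J\subseteq[|\tau|,\infty)$ and
$c(\tau)+3\wt(J)\le4\delta$, then there is a $\rho$ such that:
\begin{enumerate}
\item $\tau\preceq_{H\cup J}\rho$;
\item $c(\rho)\le c(\tau)+3\wt(J^{<|\rho|})+\eta$; and
\item $\Gamma(\rho)(i)$ and $\Gamma(\rho)(j)$ are defined and equal.
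\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. For each pair $e=\{i,j\}$ of numbers above $N$, choose a
counterexample $(\tau_e,J_e)$. Let $\theta=\eta/6$ and give $e$ the
color $(\tau_e,\lfloor\wt(J_e)/\theta\rfloor)$. There are finitely many
colors, so by Ramsey's theorem there is a monochromatic triangle. From
now on $e$ ranges over its three edges. Let $\tau$ be the common value
of $\tau_e$ and let $J=\bigcup_eJ_e$. For each $e$,
\[
\wt(J)\le3\wt(J_e)+2\theta.
\]

Let $W=\wt(\s)+\wt(H)+c(\tau)+\wt(J)$ and choose a rational
$r\in(W,W+\theta)$. Then $r<\wt(\s)+5\delta+3\theta<q$, so
$\seq{\tau,H^{\ge|\tau|}\cup J,r}$ is a condition extending $\pp$. It
has an extension whose stem $\rho$ is so long that $\Gamma(\rho)$ is
defined at the three vertices and $\wt(J_e^{\ge|\rho|})<\theta$ for each
$e$. We have $\tau\preceq_{H\cup J}\rho$ and
$\wt(\s)+\wt(H)+c(\rho)<r$. Hence for each $e$,
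\[
c(\rho)<c(\tau)+\wt(J)+\theta
\le c(\tau)+3\wt(J_e^{<|\rho|})+6\theta.
\]
Now $\Gamma(\rho)$ takes the same value at the two ends of some edge
$e$. For that edge, $(\tau_e,J_e)$ is not a counterexample.
\end{proof}

Successive applications of the lemma are charged to disjoint parts of
$J$, so the factor $3$ does not compound. This gives the crucial lemma.
Its conclusion does not mention $H$.

\begin{lemma}\label{lem:tech}
For every $m$ there are a clopen set $S$ and a finite set $E$ of
extensions of $\s$ such that:
\begin{enumerate}
\item[(a)] $\mu(S)\le2^{-m}$;
\item[(b)] $[\Gamma(\rho)]\subseteq S$ and
$\wt(\rho)\le\wt(\s)+5\delta$ for all $\rho\in E$; and
\item[(c)] for every $J$ with $\wt(J)\le\delta$ there is a $\rho\in E$
with $\s\preceq_J\rho$.
\end{enumerate}
Such $S$ and $E$ can be found effectively from $m$.
\end{lemma}

\begin{proof}
Let $\mathcal J=\{J\subseteq[|\s|,\infty):\wt(J)\le\delta\}$. By
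recursion, we find a clopen set $S_m$ of measure $2^{-m}$ and a finite
set $E_m$ such that every $J\in\mathcal J$ has a $\rho\in E_m$ with
\begin{equation}\label{eq:invariant}\tag{$\lozenge_m$}
\s\preceq_{H\cup J}\rho,\qquad[\Gamma(\rho)]\subseteq S_m,\qquad
c(\rho)\le3\wt(J^{<|\rho|})+(1-2^{-m})\delta.
\end{equation}
We keep in $E_m$ only strings that serve some $J\in\mathcal J$ in this
way.

Start with $S_0=2^\w$ and $E_0=\{\s\}$. Given $S_m$ and $E_m$, apply
Lemma~\ref{lem:triangle} to $E_m$, with $\eta=2^{-m-1}\delta$ and with
$N$ beyond the coordinates on which $S_m$ depends. Let
$S_{m+1}=\{X\in S_m:X(i)=X(j)\}$.

Let $J\in\mathcal J$, and take $\tau\in E_m$ satisfying
\eqref{eq:invariant} for $J$. Then
$c(\tau)+3\wt(J^{\ge|\tau|})\le4\delta$. The string $\rho$ given by the
lemma for $\tau$ and $J^{\ge|\tau|}$ satisfies $(\lozenge_{m+1})$ for
$J$. It also does so for every set that agrees with $J$ below $|\rho|$.
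By compactness of $\mathcal J$, finitely many such strings suffice, and
they form $E_{m+1}$.

Each $\rho\in E_m$ has
$\wt(\rho)\le\wt(\s)+\wt(H)+c(\rho)\le\wt(\s)+5\delta$. So $S_m$ and
$E_m$ satisfy (a)--(c). Finally, these three properties of a pair
$(S,E)$ are decidable, since in (c) it is enough to consider the sets
$J$ bounded by the greatest length of a member of $E$. So we can find a
suitable pair by searching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Fix a functional $\Gamma$ and $d\in\w$. We claim that every condition
has an extension ensuring that $\Gamma(F)$ is finite or belongs to
$U_d$. First pass to a $\delta$-tight condition $\pp=\seq{\s,H,q}$. If
$\pp$ does not force totality, then it has an extension below which
$|\Gamma(\rho)|$ is bounded on stems, and we are done.

Otherwise, Lemma~\ref{lem:tech} gives a computable sequence of pairs
$(S_m,E_m)$. The sets $S_m$ form a Martin-L\"of test, so
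$S_m\subseteq U_d$ for some $m$. By (c) there is a $\rho\in E_m$ with
$\s\preceq_H\rho$. By (b) and tightness, $\seq{\rho,H^{\ge|\rho|},q}$ is
a condition extending $\pp$, and $[\Gamma(\rho)]\subseteq U_d$.

Given $G$ of finite weight, start with $\seq{\emptyset,G,q}$ for a
rational $q>\wt(G)$, and meet these countably many dense sets while
lengthening the stem. The resulting set $F$ is as required.
\end{proof}

\section{Consequences I: almost everywhere domination}
\label{sec:domination}

\begin{corollary}\label{cor:aed}
For every $A$ there is an oracle $F$ with the discrete covering property
such that $K^F\le K^A+O(1)$ and $F$ computes no Martin-L\"of random. In
particular, some uniformly a.e.\ dominating degree computes an
$h$-bounded DNC function for every order $h\ge2$, but computes no
Martin-L\"of random.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:any} to $G^A$ and take $\kappa$ from
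Lemma~\ref{lem:universal}. By the Kraft--Chaitin theorem relative to
$F$, we have $K^F\le\kappa+O(1)$. For the second statement, let
$A=\emptyset'$ and use the results of \cite{KMS} and \cite{GMN} quoted
in the introduction.
\end{proof}

Barmpalias~\cite{Barm} showed that no uniformly a.e.\ dominating degree
is minimal. So no superset of $G^{\emptyset'}$ of finite weight has
minimal degree, and the next construction must use the effectiveness of
its target.

\section{A proof of Theorem~\ref{thm:main} via a minimal degree
construction}\label{sec:trees}

In this section we prove Theorem~\ref{thm:minimal}. As in the bushy tree
constructions of \cite{KL,KM}, we work with a computable tree and a
c.e.\ set of bad strings. In place of bushiness, each node carries a
budget, which is the weight that we can still promise to cover above it.

\subsection{Trees and budgets}

\begin{definition}
A \emph{tree} $T$ consists of a computable sequence
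$1\le u_0<u_1<\cdots$, uniformly computable \emph{levels}
$T_k\subseteq2^{u_k}$, and a computable \emph{budget} $b$ from
$\bigcup_kT_k$ to the positive rationals, such that:
\begin{enumerate}
\item[(T1)] $T_0$ has a single element, the \emph{root}. Each
$\rho\in T_{k+1}$ extends some $\tau\in T_k$, and $b(\rho)\le b(\tau)$.
\item[(T2)] If $\tau\in T_k$, $H\subseteq[u_k,u_{k+1})$ and
$\wt(H)<b(\tau)$, then there is a $\rho\in T_{k+1}$ with
$\tau\preceq_H\rho$ and $b(\rho)\ge b(\tau)-\wt(H)$.
\end{enumerate}
We also write $T$ for $\bigcup_kT_k$, and we let
$[T]=\{F:(\forall k)\;F\uh u_k\in T_k\}$.
\end{definition}

For $\tau\in T$ and $H$ of finite weight, define the \emph{surplus}
$s(\tau,H)=b(\tau)-\wt(H^{\ge|\tau|})$. Call $(\tau,H)$ a
\emph{position} if its surplus is positive. If $\rho\in T$ extends
$\tau$, then
\begin{equation}\label{eq:surplus}
s(\rho,H)-s(\tau,H)=b(\rho)-b(\tau)+\wt\bigl(H\cap[|\tau|,|\rho|)\bigr).
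\end{equation}
So repeated use of (T2) gives the following.

\begin{fact}\label{fact:follow}
If $(\tau,H)$ is a position, then every later level contains a $\rho$
with $\tau\preceq_H\rho$ and $s(\rho,H)\ge s(\tau,H)$.
\end{fact}

A set of strings is \emph{open} if it is closed under extension. An open
set $C$ is \emph{cheap} in $T$ if for every position $(\tau,H)$ and
every $\eta>0$ there is a $\rho\in T\cap C$ with $\tau\preceq_H\rho$ and
$s(\rho,H)>s(\tau,H)-\eta$. A finite intersection of cheap sets is
cheap, because we can enter them one after another with small losses.

A set that is not cheap can be avoided by tightening the promise.

\begin{lemma}\label{lem:tighten}
Suppose that $C$ is open and not cheap in $T$. Then there are a tree
$T'\subseteq T$, with root $\tau'$ and budget $b'$, and a set $H'$ such
that:
\begin{enumerate}
\item $\wt(H')<b'(\tau')/4$;
\item no $\rho\in T'$ with $\tau'\preceq_{H'}\rho$ is in $C$; and
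\item every set that is cheap in $T$ is cheap in $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\tau,H)$ and $\eta$ witness that $C$ is not cheap, and write
$a=s(\tau,H)$. Choose a rational $t>0$ with $a-\eta<t<a$. By
Fact~\ref{fact:follow}, there is a $\tau'\in T$ with
$\tau\preceq_H\tau'$ and $s(\tau',H)\ge a$ that is so long that
$H'=H^{\ge|\tau'|}$ has weight less than both $(a-t)/4$ and
$t-(a-\eta)$. Let
\[
T'=\{\rho\in T:\rho\supseteq\tau'\text{ and }b(\rho)>t\},\qquad b'=b-t.
\]
This is a tree, and (1) holds because $b(\tau')\ge a$.

If $\rho\in T\cap C$ and $\tau'\preceq_{H'}\rho$, then
$s(\rho,H)\le a-\eta$, and so $b(\rho)\le a-\eta+\wt(H')<t$. This proves
(2). For (3), note that a position of $T'$ has surplus greater than $t$
in $T$. An extension with a small enough loss also has surplus greater
than $t$, so it lies in $T'$.
\end{proof}

Cheap sets, on the other hand, can be reached uniformly.

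\begin{lemma}\label{lem:uniform}
Let $\seq{C_z}$ be a family of cheap sets, indexed by a compact space,
such that $\{z:\rho\in C_z\}$ is open for every $\rho$. Let $\tau\in T$
and $\gamma>0$. The following holds for all large enough $k$. For every
$z$ and every $H\subseteq[|\tau|,u_k)$ with $\wt(H)\le b(\tau)-\gamma$,
there is a $\rho\in T_k\cap C_z$ with $\tau\preceq_H\rho$ and
$b(\rho)>b(\tau)-\wt(H)-\gamma$.
\end{lemma}

\begin{proof}
Consider the compact space of pairs $(z,H)$ with
$H\subseteq[|\tau|,\infty)$ and $\wt(H)\le b(\tau)-\gamma$. For each
pair there is a $\rho\in T\cap C_z$ with $\tau\preceq_H\rho$ and
$s(\rho,H)>s(\tau,H)-\gamma\ge0$. By~\eqref{eq:surplus}, the same $\rho$
works on a neighborhood of the pair. So finitely many strings suffice.
If level $k$ lies beyond all of them, then Fact~\ref{fact:follow}
extends the string serving $(z,H)$ to level $k$ without lowering its
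surplus.
\end{proof}

\subsection{Halving}

To code a bit into $\Gamma(F)$ we need two disjoint sets of outputs,
both of which can be reached from every node on a given level. They come
from the Borsuk--Ulam theorem: a continuous map from the $r$-sphere to
$\mathbb R^r$ takes the same value at some pair of antipodal points. The
next proof is the consensus-halving argument of fair division (see Alon
and West~\cite{AW} and Simmons and Su~\cite{SS}), applied to the usual
multilinear extension of a set function.

\begin{lemma}\label{lem:halving}
Let $\phi_1,\dots,\phi_r$ be nonnegative, monotone, subadditive
functions on the subsets of a nonempty finite set $Y$. There are
disjoint $A_0,A_1\subseteq Y$ such that for all $i<2$ and all $j$,
\[
\phi_j(A_i)\ge\tfrac12\min\{\phi_j(Y\setminus Z):|Z|\le3r\}.
\]
\end{lemma}

\begin{proof}
Let $\psi_j(A)=\min\{\phi_j(A\setminus Z):|Z|\le r\}$. This function is
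monotone. Divide $[0,1]$ into equal intervals, one for each $y\in Y$.

A point $p\in\mathbb R^{r+1}$ with $\sum_n|p_n|=1$ cuts $[0,1]$ into
consecutive pieces of lengths $|p_0|,\dots,|p_r|$. Let $a_p(y)$ be the
fraction of the interval of $y$ that lies in pieces with $p_n>0$. This
is continuous in $p$, and $a_{-p}(y)=1-a_p(y)$. Let $R_p$ be a random
subset of $Y$ that contains each $y$ independently with probability
$a_p(y)$, and let $g_j(p)=\EE\,\psi_j(R_p)$. By the Borsuk--Ulam
theorem, there is a $p$ with $g_j(p)=g_j(-p)$ for all $j$.

Let $A_0=\{y:a_p(y)=1\}$ and $A_1=\{y:a_p(y)=0\}$, and let $Z$ be the
rest of $Y$. There are $r$ cuts, so $|Z|\le r$. With probability one,
$A_0\subseteq R_p\subseteq A_0\cup Z$. Therefore
\[
\psi_j(A_0)\le g_j(p)\le\psi_j(A_0\cup Z)\le\phi_j(A_0).
\]
In the same way, $\psi_j(A_1)\le g_j(-p)\le\phi_j(A_1)$. Fix $j$, and
choose sets $Z_0,Z_1$ of size at most $r$ with
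$\psi_j(A_i)=\phi_j(A_i\setminus Z_i)$. For both values of $i$,
\[
2\phi_j(A_i)\ge\psi_j(A_0)+\psi_j(A_1)
\ge\phi_j\bigl(Y\setminus(Z\cup Z_0\cup Z_1)\bigr).\qedhere
\]
\end{proof}

\subsection{Splitting}

Fix a tree $T$, an open set $B$ of bad strings and a functional
$\Gamma$. For $n\in\w$ and $X\in2^\w$, define the open sets
\[
C_n=B\cup\{\rho:|\Gamma(\rho)|\ge n\}\quad\text{and}\quad
C_X=B\cup\{\rho:\Gamma(\rho)\not\subset X\}.
\]
The next lemma is our second use of the idea from~\cite{CGM}.

\begin{lemma}\label{lem:computable}
If every $C_n$ is cheap in $T$ and $C_X$ is not, then $X$ is computable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tighten} to $C_X$, and let $\delta=b'(\tau')/4$.
Call a string $y$ \emph{confirmed} if there is a finite $E\subseteq T'$
such that $\Gamma(\rho)\supseteq y$ for all $\rho\in E$, and every $J$
with $\wt(J)\le\delta$ has a $\rho\in E$ with $\tau'\preceq_J\rho$. The
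set of confirmed strings is c.e. Taking $J=H'$ gives a $\rho\notin C_X$,
so every confirmed string is an initial segment of $X$.

Conversely, fix $n$. If $\wt(J)\le\delta$, then $(\tau',H'\cup J)$ is a
position of $T'$. Since $C_n$ is cheap in $T'$, there is a
$\rho\in T'\cap C_n$ with $\tau'\preceq_{H'\cup J}\rho$. This $\rho$ is
not in $C_X$, so $\rho\notin B$ and $\Gamma(\rho)\supseteq X\uh n$. By
compactness, finitely many such strings serve all $J$. Hence $X\uh n$ is
confirmed.
\end{proof}

For $A\subseteq2^\ell$, say that $\rho$ \emph{lands in} $A$ if either
$\rho\in B$ or $\Gamma(\rho)$ extends a member of $A$.

\begin{lemma}\label{lem:split}
Suppose that all of the sets $C_n$ and $C_X$ are cheap in $T$. Let
$k\in\w$ and $\eta>0$. There are $k'>k$, $\ell\ge u_k$ and disjoint
$A_0,A_1\subseteq2^\ell$ with the following property. If $\tau\in T_k$,
$i<2$, $H\subseteq[u_k,u_{k'})$ and $2\wt(H)+\eta<b(\tau)$, then some
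$\rho\in T_{k'}$ with $\tau\preceq_H\rho$ lands in $A_i$ and satisfies
\[
b(\rho)\ge b(\tau)-2\wt(H)-\eta.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\eta/2$. Let $I$ be the set of pairs $(\tau,t)$ such that
$\tau\in T_k$ and $t\in[0,b(\tau)]$ is an integer multiple of $\gamma$.
Let $r=|I|$. It is important that $r$ is fixed before $\ell$ and $k'$.

Apply Lemma~\ref{lem:uniform}, with $\gamma/2$, to each node of $T_k$
and the family of sets $C_{X_1}\cap\dots\cap C_{X_{3r}}$, indexed by
$(2^\w)^{3r}$. Let $k''>k$ be large enough for all of these nodes, and
let $\ell=u_{k''}$. Apply the lemma again, with $\gamma/2$, to each node
of $T_{k''}$ and the single set $C_\ell$. Let $k'>k''$ be large enough
for all of those nodes. We claim:
\begin{itemize}
\item[($*$)] If $\tau\in T_k$, $Z\subseteq2^\ell$, $|Z|\le3r$,
$H\subseteq[u_k,u_{k'})$ and $\wt(H)\le b(\tau)-\gamma$, then some
$\rho\in T_{k'}$ with $\tau\preceq_H\rho$ lands in $2^\ell\setminus Z$
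and has $b(\rho)>b(\tau)-\wt(H)-\gamma$.
\end{itemize}
To see this, choose $X_1,\dots,X_{3r}$ so that each member of $Z$ is an
initial segment of some $X_j$. The first application gives a
$\rho_0\in T_{k''}\cap\bigcap_jC_{X_j}$ with $\tau\preceq_H\rho_0$ and
\[
b(\rho_0)>b(\tau)-\wt(H^{<\ell})-\gamma/2\ge\wt(H^{\ge\ell})+\gamma/2.
\]
The second then gives a $\rho\in T_{k'}\cap C_\ell$ with
$\rho_0\preceq_H\rho$ and the required budget. Suppose that
$\rho\notin B$. Then $|\Gamma(\rho)|\ge\ell$. Also $\rho_0\notin B$, so
$\Gamma(\rho_0)$, which has length at most $\ell$, disagrees with every
$X_j$. Hence $\Gamma(\rho)\uh\ell\notin Z$. This proves ($*$).

Let $(\tau,t)\in I$ and $A\subseteq2^\ell$. Say that
$H\subseteq[u_k,u_{k'})$ \emph{blocks} $A$ at $(\tau,t)$ if no
$\rho\in T_{k'}$ with $\tau\preceq_H\rho$ and $b(\rho)\ge t$ lands in
$A$. Let
\[
\phi_{\tau,t}(A)=\min\bigl(\{b(\tau)\}\cup
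\{\wt(H):H\text{ blocks $A$ at }(\tau,t)\}\bigr).
\]
This function is monotone. It is subadditive, because if $H$ blocks $A$
and $H'$ blocks $A'$, then $H\cup H'$ blocks $A\cup A'$. By ($*$), we
have $\phi_{\tau,t}(2^\ell\setminus Z)\ge b(\tau)-t-\gamma$ whenever
$|Z|\le3r$. So Lemma~\ref{lem:halving} gives disjoint
$A_0,A_1\subseteq2^\ell$ such that
\[
2\phi_{\tau,t}(A_i)\ge b(\tau)-t-\gamma
\quad\text{for all $(\tau,t)\in I$ and $i<2$.}
\]

Now let $\tau$, $i$ and $H$ be as in the statement. Choose a multiple
$t$ of $\gamma$ with
\[
b(\tau)-2\wt(H)-2\gamma\le t<b(\tau)-2\wt(H)-\gamma.
\]
Then $(\tau,t)\in I$ and $\wt(H)<\phi_{\tau,t}(A_i)$. So $H$ does not
block $A_i$ at $(\tau,t)$, and a string witnessing this is as required.
\end{proof}

\subsection{The construction}

A \emph{condition} is now a pair $(T,B)$, where $T$ is a tree and $B$ is
a c.e.\ open set that is not cheap in $T$. Let $[T,B]$ be the closed set
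of those $F\in[T]$ that have no initial segment in $B$. This set is
nonempty: apply Lemma~\ref{lem:tighten} to $B$, and use
Fact~\ref{fact:follow} to follow the position $(\tau',H')$ through the
levels of $T'$.

\begin{lemma}\label{lem:step}
For every condition $(T,B)$ and functional $\Gamma$, there is a
condition $(T^*,B^*)$ with $[T^*,B^*]\subseteq[T,B]$ such that one of
the following holds.
\begin{enumerate}
\item[(a)] For all $F\in[T^*,B^*]$, $\Gamma(F)$ is finite or computable.
\item[(b)] There is a computable function $v$ such that for all
$F\in[T^*,B^*]$, we have $|\Gamma(F\uh v(j))|>j$ for every $j$, and
$F\le_T\Gamma(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $T$ by Lemma~\ref{lem:tighten}, we may assume that $T$
has root $\s$, and that there is a set $H_0$ with $\wt(H_0)<b(\s)/4$
such that no $\rho\in T$ with $\s\preceq_{H_0}\rho$ is in $B$.

\emph{Case $1\colon$ Some $C_n$ is not cheap.} Then $(T,C_n)$ is a
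condition satisfying (a).

\emph{Case $2\colon$ Every $C_n$ is cheap, but some $C_X$ is not.} By
Lemma~\ref{lem:computable}, $X$ is computable. So $C_X$ is c.e., and
$(T,C_X)$ is a condition satisfying (a).

\emph{Case $3\colon$ All of the $C_n$ and $C_X$ are cheap.} Let
$\varepsilon_j=2^{-j-1}b(\s)$. We compute levels
$T^*_j\subseteq T_{k_j}$, starting with $k_0=0$ and $T^*_0=\{\s\}$.

Given $k_j$, search for $k_{j+1}$, $\ell_j$, $A^j_0$, $A^j_1$ and a
finite set $B_j\subseteq B$ such that the conclusion of
Lemma~\ref{lem:split} holds for $k=k_j$ and $\eta=\varepsilon_{j+1}$,
with $B_j$ in place of $B$ in the definition of landing. This is a c.e.\
property. The search succeeds by that lemma, since the levels of $T$ are
finite. Let $T^*_{j+1}$ consist of the $\rho\in T_{k_{j+1}}$ such that:
\begin{itemize}
\item $\rho$ extends some $\tau\in T^*_j$;
\item $\rho\in B_j$, or $\Gamma(\rho)$ extends a member of
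$A^j_{\tau(j)}$; and
\item $b(\rho)>\varepsilon_{j+1}$.
\end{itemize}
The bit $\tau(j)$ is defined, because $|\tau|=u_{k_j}>j$.

For $\tau\in T^*_j$, let $b^*(\tau)=(b(\tau)-\varepsilon_j)/2>0$. We
check (T2). Suppose that $H\subseteq[u_{k_j},u_{k_{j+1}})$ and
$\wt(H)<b^*(\tau)$. Then $2\wt(H)+\varepsilon_{j+1}<b(\tau)$, so there
is a $\rho\in T_{k_{j+1}}$ with $\tau\preceq_H\rho$ that satisfies the
second clause above and has
\[
b(\rho)-\varepsilon_{j+1}\ge b(\tau)-\varepsilon_j-2\wt(H)>0.
\]
Thus $\rho\in T^*_{j+1}$ and $b^*(\rho)\ge b^*(\tau)-\wt(H)$. To obtain
(T1), replace each $b^*(\rho)$ by the least value of $b^*$ on the
initial segments of $\rho$ in $T^*$. This preserves (T2) and the budget
of the root.

Since $b^*(\s)=b(\s)/4$, the pair $(\s,H_0)$ is a position of $T^*$. It
witnesses that $B$ is not cheap in $T^*$, so $(T^*,B)$ is a condition.
Let $v(j)=u_{k_{j+1}}$. If $F\in[T^*,B]$, then $F\uh v(j)\notin B_j$,
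and so $\Gamma(F\uh v(j))$ extends a member of $A^j_{F(j)}$. In
particular, its length is at least $\ell_j>j$. As $A^j_0$ and $A^j_1$
are disjoint, $F(j)$ can be read off from $\Gamma(F)\uh\ell_j$. So (b)
holds.
\end{proof}

Let $G=G^\emptyset$, and choose $u_0\ge1$ with $\wt(G^{\ge u_0})<1$. The
first tree has root $\s=1^{u_0}$ and $u_k=u_0+k$. Its nodes are the
extensions $\rho$ of $\s$ for which $b(\rho)=1+\wt(\s)-\wt(\rho)$ is
positive. The first bad set is
$\{\rho:(\exists n\in G)\;\rho(n)=0\}$. It is c.e.\ because $G$ is, and
the position $(\s,G)$ shows that it is not cheap.

Starting from this condition, apply Lemma~\ref{lem:step} to every
functional in turn. This gives a decreasing sequence of nonempty closed
sets. Let $F$ lie in their intersection.

\subsection{Verification}

\begin{claim}
$F$ has the discrete covering property and has minimal degree.
\end{claim}

\begin{proof}
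The first condition ensures that $F\supseteq G$ and that $F$ has finite
weight. By Lemma~\ref{lem:universal}, $F$ is noncomputable and has the
discrete covering property. By Lemma~\ref{lem:step}, every set
computable from $F$ either is computable or computes $F$.
\end{proof}

\begin{claim}
$F$ has hyperimmune-free degree.
\end{claim}

\begin{proof}
Let $\Phi$ be an oracle program that computes a total function from $F$.
Let $\Gamma(\rho)=\rho\uh n$, where $n\le|\rho|$ is greatest such that
$\Phi^\rho$ halts within $|\rho|$ steps on all inputs below $n$. Then
$\Gamma(F)=F$, which is not computable, so (b) held when we treated
$\Gamma$. Hence $\Phi^F(j)$ halts within $v(j)$ steps, and so $\Phi^F$
has a computable bound.
\end{proof}

A $K$-compression function computed by $F$ is noncomputable, so it has
the same degree as $F$. This completes the proof of
Theorem~\ref{thm:minimal}.

\section{Consequences II: nearly random sequences}\label{sec:near}

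In terms of initial segment complexity, Theorem~\ref{thm:main} is sharp.
Bounded randomness deficiency may be out of reach, but every computable
unbounded allowance can be met.

\begin{proposition}\label{prop:near}
If $D$ has the discrete covering property and $h$ is an order, then $D$
computes an $X$ such that $K(X\uh n)\ge n-h(n)$ for almost all $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:universal}, $D$ computes a $\kappa\le K$ with
$\sum_x2^{-\kappa(x)}\le1$. Choose a computable sequence
$0=n_0<n_1<\cdots$ with $h(n_j)\ge n_{j-1}+2$ for $j\ge1$. Let
\[
t_j(Y)=\sum_{n_j<n\le n_{j+1}}2^{\,n-\kappa(Y\uh n)},
\]
and let $M_j(x)$ be the average of $t_j$ over $[x]$. This is a rational
that $D$ can compute. Since $\int t_j\,d\mu\le1$, we have
$M_j(x)\le2^{|x|}$.

Given $x=X\uh n_j$, let $X\uh n_{j+1}$ be the first extension $y$ of $x$
of that length with $M_j(y)\le2M_j(x)$ and $M_{j+1}(y)\le2M_{j+1}(x)$.
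There is one, because each inequality fails for fewer than half of the
extensions. For $j\ge1$,
\[
t_j(X)=M_j(X\uh n_{j+1})\le4M_j(X\uh n_{j-1})\le2^{n_{j-1}+2}.
\]
So if $n_j<n\le n_{j+1}$, then
$K(X\uh n)\ge\kappa(X\uh n)\ge n-n_{j-1}-2\ge n-h(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:near}]
Take the degree given by Theorem~\ref{thm:minimal}. We may assume that
$h(n)\le n/2$. Then the sequence given by Proposition~\ref{prop:near} is
noncomputable, so it belongs to that degree. Nies, Stephan and
Terwijn~\cite{NST} showed that a Kurtz random sequence of
hyperimmune-free degree is Martin-L\"of random, and a minimal degree
computes no such sequence.
\end{proof}

Our results concern single oracles. We do not know whether there is a
Turing ideal that has no Martin-L\"of random member but contains, for
each of its members $A$, a superset of $G^A$ of finite weight. Likewise,
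Corollary~\ref{cor:aed} does not settle the question from~\cite{CGM} of
whether $\mathsf{DNR}_0+G_\delta\text{-}\mathsf{REG}$ implies
$\mathsf{WWKL}_0$.

\end{document}
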